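\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}

\def\al{\alpha}
\def\si{\sigma}
\def\om{\omega}
\def\La{\Lambda}
\def\De{\Delta}
\def\hb{\hbar}
\def\na{\nabla}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\T{\mathbb T}
\def\bP{\mathbb P}
\def\Pn{\mathbb P^{n-1}}
\def\D{\mathfrak D}
\def\E{\mathbf e}
\def\M{\overline{\mathfrak M}}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\V{\mathcal V}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\ev{\mathrm{ev}}
\def\id{\mathrm{id}}
\def\End{\mathrm{End}}
\DeclareMathOperator*{\Res}{Res}
\def\lr#1{\langle#1\rangle}
\def\Lr#1{\Big\langle#1\Big\rangle}

\begin{document}

\title{Genus-Zero Two-Point Mirror Formulas\\ from Covers of a Single Line}
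\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Zinger's equivariant formulas for the genus-zero
two-point Gromov-Witten invariants of projective hypersurfaces.
The one-point mirror theorem is not assumed; it is obtained as a special case.
The main observation is that a normalized solution of an equation of quantum
differential type is determined by one residue for each degree and each ordered
pair of torus fixed points, even if the equation itself is unknown.
On the Gromov-Witten side, this residue comes from one stable map,
a multiple cover of a line.
No graph space, polynomiality condition, or summation over graphs is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}
\label{back_subs}

The genus-zero mirror theorem \cite{Gi,LLY,Be,Ga} expresses the one-point
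descendant invariants of a projective hypersurface through a hypergeometric
series. Zinger \cite[Theorem~1.1]{Z} obtained its equivariant two-point
extension, which he needed for mirror symmetry in genus one.
His proof starts from the one-point theorem and adapts Givental's method.
It requires a recursion found by summing over torus fixed loci,
a polynomiality property found by a second localization on a graph space,
a uniqueness statement for series with these two properties,
and the invariance of both properties under five transforms.
Graph spaces also underlie the related results of \cite{BK,Ch,PZ,CK}.

Gholampour and Tseng \cite{GT} gave a shorter route from one point to two,
through the WDVV equation and differentiation of the $J$-function.
The mirror theorem is an input to their method.
Similarly, Jinzenji \cite{J} derives non-equivariant descendant formulas from
topological recursion and an earlier mirror theorem for primary invariants.
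Other approaches to the mirror theorem itself use shift operators,
for toric targets~\cite{Ir}, or Kontsevich's sum over all trees,
for the quintic \cite[Section~2.3]{CKK}.
In this paper the one-point and two-point formulas are proved together.
The passage from geometry to hypergeometric series is made by
Proposition~\ref{rigid_prp}, an elementary statement about matrices.

We keep the notation of~\cite{Z}.
The $n$-torus $\T$ acts on $\Pn$ with fixed points $P_1,\ldots,P_n$,
and the equivariant hyperplane class $x$ restricts to $\al_i$ at~$P_i$.
Let $\La=\bigoplus_r\La_r$ be the graded ring of symmetric polynomials in
$\al_1,\ldots,\al_n$ over~$\Q$, and let $\si_r\in\La_r$ be the elementary ones.
Put
$$\Q_\al=\Q(\al_1,\ldots,\al_n),\qquad
\cH=H_\T^*(\Pn)\otimes_{H_\T^*}\Q_\al=\Q_\al[x]\Big/\prod_{k=1}^n(x-\al_k).$$
We write $\eta|_i$ for the value of $\eta\in\cH$ at $x=\al_i$.
These values identify $\cH$ with~$\Q_\al^n$, and
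\begin{equation}\label{phi_e}
\eta|_i=\int_{\Pn}\eta\,\phi_i,\qquad\text{where}\quad
\phi_i=\prod_{k\ne i}(x-\al_k)=\sum_{p+q+r=n-1}(-1)^r\si_r\,\al_i^q\,x^p.
\end{equation}
All sums over $p+q+r=n-1$ run over nonnegative integers.

Fix $a\ge1$. For $d\ge1$, let $\M_d=\M_{0,2}(\Pn,d)$ be the stack of stable
maps, with evaluation maps $\ev_1,\ev_2$ and equivariant cotangent classes
$\psi_1,\psi_2$. Let $\V_0$ be the vector bundle with fiber
$H^0(\mathcal C;f^*\cO(a))$ at $[\mathcal C,y_1,y_2,f]$,
and let $\V_0''$ be the subbundle of sections vanishing at~$y_2$.
Their equivariant Euler classes satisfy
\begin{equation}\label{euler_e}
\E(\V_0)=a\,\ev_2^*x\cdot\E(\V_0'').
\end{equation}
The series to be computed are, for $p\ge-1$,
\begin{align}
\cZ_p(\hb,\al_i,u)&=\al_i^{p+1}+\sum_{d=1}^\infty u^d\int_{\M_d}
\frac{\E(\V_0'')\,\ev_1^*\phi_i\,\ev_2^*x^{p+1}}{\hb-\psi_1},\label{Zp_e}\\
\widetilde\cZ(\hb_1,\hb_2,\al_i,\al_j,u)&=
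\frac{a\al_i}{\hb_1+\hb_2}\prod_{k\ne i}(\al_j-\al_k)
+\sum_{d=1}^\infty u^d\int_{\M_d}
\frac{\E(\V_0)\,\ev_1^*\phi_i\,\ev_2^*\phi_j}{(\hb_1-\psi_1)(\hb_2-\psi_2)}.
\label{Z2_e}
\end{align}
The integrands are expanded in inverse powers of $\hb,\hb_1,\hb_2$.
We regard \eqref{Zp_e} and~\eqref{Z2_e} as the components of series
$\cZ_p(\hb,x,u)$ and $\widetilde\cZ(\hb_1,\hb_2,x_1,x_2,u)$ with values in
$\cH$ and $\cH\otimes\cH$.

\subsection{Main Theorem}
\label{main_subs}

Define $I_{p,q}(t)$, for $q\ge p\ge0$, by
\begin{equation}\label{I_e}
\sum_{q=0}^\infty I_{0,q}(t)w^q=e^{wt}\sum_{d=0}^\infty e^{dt}
\frac{\prod_{r=1}^{nd}(nw+r)}{\prod_{r=1}^d(w+r)^n},\qquad
I_{p,q}=\frac{d}{dt}\bigg(\frac{I_{p-1,q}}{I_{p-1,p-1}}\bigg)\quad(p\ge1).
\end{equation}
Each $I_{p,p}$ lies in $1+e^t\Q[[e^t]]$; the reason is recalled
after~\eqref{al0_e}. The mirror map is
$$T=I_{0,1}/I_{0,0}=t+g,\qquad g\in e^t\Q[[e^t]].$$
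With $\na=x+\hb\frac{d}{dt}=e^{-xt/\hb}\circ\hb\frac{d}{dt}\circ e^{xt/\hb}$, set
\begin{align}
\D^{-1}\cY&=\sum_{d=0}^\infty e^{dt}
\frac{\prod_{r=0}^{nd-1}(nx+r\hb)}{\prod_{r=1}^d\prod_{k=1}^n(x-\al_k+r\hb)},
\label{F_e}\\
\D^0\cY=\cY&=\frac{x}{I_{0,0}}\sum_{d=0}^\infty e^{dt}
\frac{\prod_{r=1}^{nd}(nx+r\hb)}{\prod_{r=1}^d\prod_{k=1}^n(x-\al_k+r\hb)},
\qquad \D^p\cY=\frac{\na\,\D^{p-1}\cY}{I_{p,p}}\quad(p\ge1).\label{Y_e}
\end{align}
Throughout, $O(\hb^{-k})$ refers to the expansion at $\hb=\infty$ of each
coefficient of a power series in $e^t$ or~$u$. In particular,
\begin{equation}\label{Yexp_e}
\cY=x\Big(1+\frac{gx+C}{\hb}\Big)+O(\hb^{-2}),\qquad\text{where}\quad
C=\frac{\si_1}{I_{0,0}}\sum_{d=1}^\infty e^{dt}\frac{(nd)!}{(d!)^n}
\sum_{r=1}^d\frac1r.
\end{equation}
The series $C$ determined by this expansion is called $C_{0,1}^{(1)}(t)$
in~\cite{Z}.

\begin{thm}[{\cite[Theorem~1.1]{Z}}]\label{main_thm}
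If $a=n$, there are series $\tilde C_{p,q}^{(r)}\in\La_r[[e^t]]$,
for $1\le r\le p$ and $0\le q\le p-r$, such that for all $p\ge-1$
\begin{equation}\label{main_e1}\begin{split}
\cZ_p(\hb,x,e^T)&=e^{(t-T)x/\hb}e^{-C/\hb}\,\cY_p,\qquad\text{where}\\
\cY_p&=\D^p\cY+\sum_{r=1}^p\sum_{q=0}^{p-r}
\tilde C_{p,q}^{(r)}\,\hb^{p-r-q}\,\D^q\cY.
\end{split}\end{equation}
For every $a\ge1$,
\begin{equation}\label{main_e2}
\widetilde\cZ(\hb_1,\hb_2,x_1,x_2,u)=\frac{a}{\hb_1+\hb_2}
\sum_{p+q+r=n-1}(-1)^r\si_r\,\cZ_p(\hb_1,x_1,u)\,\cZ_{q-1}(\hb_2,x_2,u).
\end{equation}
\end{thm}

\noindent
The case $p=0$ of~\eqref{main_e1} is Givental's equivariant mirror theorem.
The version of~\eqref{main_e1} for $a<n$ has the same proof;
see the remark ending Section~\ref{alg_sec}.

\subsection{Outline of the Proof}
\label{outline_subs}

We consider operator-valued series
\begin{equation}\label{S_e}
S=\id+\sum_{d=1}^\infty u^dS_d,\qquad S_d\in\End(\cH)\otimes\Q_\al(\hb).
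\end{equation}
The value of an operator $S$ on a vector $\eta$ is written $S[\eta]$.
Outside of square brackets, $x$ acts by multiplication.
For $i\ne j$ and $d\ge1$, let
\begin{equation}\label{rho_e}
\rho_{ij}(d)=\frac{1}{ad}\prod_{r=0}^{ad}(a\al_i+r\om)\bigg/
\prod_{\substack{1\le r\le d,\ 1\le k\le n\\ (r,k)\ne(d,j)}}(\al_i-\al_k+r\om),
\qquad\text{where}\quad\om=\frac{\al_j-\al_i}{d}.
\end{equation}
We impose three conditions on~$S$:
\begin{enumerate}[label=(R\arabic*)]
\item\label{ode_it}
$\big(x+\hb u\frac{d}{du}\big)S=SA$ for some $A\in\End(\cH)[[u]]$,
independent of~$\hb$;
\item\label{norm_it} $S_d[x]=O(\hb^{-2})$ for all $d\ge1$;
\item\label{res_it}
the residue of $S_d[x]|_i$ at $\hb=(\al_j-\al_i)/d$ is $\rho_{ij}(d)$
for all $d\ge1$ and $i\ne j$.
\end{enumerate}
The operator $A$ in~\ref{ode_it} is not prescribed.
Condition~\ref{res_it} concerns the pole $(\al_j-\al_i)/d$ only in degree~$d$.
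In both of our examples this is the first degree in which the pole occurs,
and so the residue is easy to find.

\begin{prp}\label{rigid_prp}
At most one series~\eqref{S_e} satisfies \ref{ode_it}--\ref{res_it}.
\end{prp}

For $\gamma\in H_\T^*(\M_d)$, define $\lr{\gamma}_d\in\End(\cH)$,
and then a series~$\cS$, by
$$\lr{\gamma}_d[\eta]=\ev_{1*}\big(\gamma\,\E(\V_0'')\,\ev_2^*\eta\big),
\qquad \cS(\hb)=\id+\sum_{d=1}^\infty u^d\Lr{\frac1{\hb-\psi_1}}_d.$$
By~\eqref{phi_e}, $\cZ_p=\cS[x^{p+1}]$.

\begin{lmm}\label{GW_lmm}
For every $a\ge1$, the series $\cS$ has the form~\eqref{S_e} and satisfies
\ref{ode_it}--\ref{res_it}.
\end{lmm}

\begin{lmm}\label{HG_lmm}
Let $a=n$. There are $\tilde C_{p,q}^{(r)}\in\La_r[[e^t]]$ and a series
$\widehat\cS$ of the form~\eqref{S_e}, satisfying \ref{ode_it}--\ref{res_it},
such that $\widehat\cS[x^{p+1}]=e^{-(gx+C)/\hb}\cY_p$ for all $p\ge-1$.
Here $u=e^T$ and $\cY_p$ is given by the second line of~\eqref{main_e1}.
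\end{lmm}

\noindent
These three statements give $\cS=\widehat\cS$, which proves~\eqref{main_e1}.
Proposition~\ref{rigid_prp} and Lemma~\ref{HG_lmm} are established in
Section~\ref{alg_sec}. Lemma~\ref{GW_lmm} and~\eqref{main_e2} are established
in Section~\ref{geom_sec}. Beyond basic properties of~$\M_d$, we quote only
the localization theorem and two linear relations among divisors,
due to Lee and Pandharipande~\cite{LP}.

The contribution of this paper is Proposition~\ref{rigid_prp} and its use in
place of recursion and polynomiality; we have not found this argument in the
literature. The other ingredients are known in substance, though we prove them.
Property~\ref{ode_it} of~$\cS$ is the quantum differential equation of~\cite{Gi}.
The idea of comparing poles in~$\hb$ is also Givental's, and $\rho_{ij}(d)$ is
essentially the edge factor of~\cite{Ko} that appears in his recursion.
The induction in Subsection~\ref{Yp_subs} is that of \cite[Section~2.3]{Z}.
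The construction of $L$ in Subsection~\ref{HG_subs} is a Birkhoff
factorization, as in \cite{Gu,CG}.
Identity~\eqref{main_e2} is an instance of a general relation,
usually deduced from the WDVV equation; see \cite[Proposition~2.1]{GT}.

\section{Algebraic Observations}
\label{alg_sec}

\subsection{On Rigidity of the Differential Equation}

We prove Proposition~\ref{rigid_prp}.
If $A=\sum_d u^dA_d$, then~\ref{ode_it} says that $A_0=x$ and
\begin{equation}\label{coeff_e}
xS_d-S_dx+d\hb S_d=A_d+\sum_{0<d'<d}S_{d'}A_{d-d'}\qquad\text{for }d\ge1.
\end{equation}
Suppose that $(S,A)$ and $(\bar S,\bar A)$ satisfy \ref{ode_it}--\ref{res_it}
and agree in all degrees below some $d\ge1$.
In the coordinates $\eta|_i$, the operator $x$ is diagonal with entries~$\al_i$.
Let $b_{ij}\in\Q_\al$ be the entries of $A_d-\bar A_d$.
By~\eqref{coeff_e},
$$(S_d-\bar S_d)_{ij}=\frac{b_{ij}}{\al_i-\al_j+d\hb},
\qquad\text{and so}\qquad
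(S_d-\bar S_d)[x]\big|_i=\sum_{j=1}^n\frac{\al_j\,b_{ij}}{\al_i-\al_j+d\hb}.$$
The $n$ denominators in this sum vanish at distinct values of~$\hb$.
Thus \ref{res_it} gives $b_{ij}=0$ for $j\ne i$.
The remaining term is $\al_ib_{ii}/(d\hb)$, and it vanishes by~\ref{norm_it}.
Hence $A_d=\bar A_d$ and $S_d=\bar S_d$, and the proposition follows by
induction on~$d$. \qed

\subsection{Construction of the Series $\cY_p$}
\label{Yp_subs}

In this subsection, $x$ is a free variable and all series are expanded in
$\La[x]((\hb^{-1}))[[e^t]]$. Give $x$, $\hb$, and the $\al_k$ degree one.
Then $\D^p\cY$ is homogeneous of degree $p+1$,
and it is divisible by $x$ if $p\ge0$. We have
\begin{equation}\label{naD_e}
\na\,\D^{p-1}\cY=I_{p,p}\,\D^p\cY\qquad\text{for all }p\ge0.
\end{equation}
For $p\ge1$ this is the definition.
For $p=0$ it holds because $\na$ multiplies the coefficient of $e^{dt}$
by $x+d\hb$. By~\eqref{I_e} and induction on $p\ge0$,
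\begin{equation}\label{al0_e}
e^{xt/\hb}\,\D^p\cY\big|_{\al=0}
=x^{p+1}\sum_{q=0}^\infty\frac{I_{p,p+q}}{I_{p,p}}\Big(\frac x\hb\Big)^q.
\end{equation}
In particular, $\D^p\cY|_{\al=0}=x^{p+1}+O(\hb^{-1})$.
The coefficient of $x^{p+2}/\hb$ in~\eqref{al0_e} therefore lies in
$t+\Q[[e^t]]$. Its derivative $I_{p+1,p+1}$ lies in $1+e^t\Q[[e^t]]$,
which justifies the division at the next step.

For $p\ge-1$, let $\cE_p$ be the vector space of all sums
$$\sum_{r=1}^p\sum_{q=0}^{p-r}c_q^{(r)}\hb^{p-r-q}\,\D^q\cY
\qquad\text{with}\quad c_q^{(r)}\in\La_r[[e^t]].$$
Its elements vanish at $\al=0$.
By~\eqref{naD_e} and the rule $\na(cG)=c\na G+\hb\frac{dc}{dt}G$,
we have $\na\cE_{p-1}\subset\cE_p$. We claim that there are series
\begin{equation}\label{Yp_e}
\cY_p\in\D^p\cY+\cE_p\qquad\text{such that}\qquad
\cY_p=x^{p+1}+O(\hb^{-1}).
\end{equation}
For $p=-1,0$, take $\cY_p=\D^p\cY$.
Let $p\ge1$ and suppose $\cY_{-1},\ldots,\cY_{p-1}$ have been found.
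Since $x^p$ is independent of~$t$, the series $\na\cY_{p-1}$ has no positive
powers of~$\hb$. It is homogeneous of degree $p+1$, is divisible by~$x$,
and agrees with $I_{p,p}\D^p\cY$ at $\al=0$. Hence
$$\na\cY_{p-1}=I_{p,p}\,x^{p+1}+\sum_{r=1}^pc_r\,x^{p+1-r}+O(\hb^{-1})
\qquad\text{for some } c_r\in\La_r[[e^t]].$$
Since $c_r\cY_{p-r}\in\cE_p$, the series
$$\cY_p=\frac1{I_{p,p}}\Big(\na\cY_{p-1}-\sum_{r=1}^pc_r\cY_{p-r}\Big)$$
satisfies~\eqref{Yp_e}. This provides the coefficients $\tilde C_{p,q}^{(r)}$.
The $e^t$-constant term of $\cY_p$ is a polynomial in~$\hb$,
and so it equals $x^{p+1}$ by~\eqref{Yp_e}.

\subsection{Proof of Lemma~\ref{HG_lmm}}
\label{HG_subs}

We now evaluate at $x=\al_1,\ldots,\al_n$, so that all series take values
in $\cH\otimes\Q_\al(\hb)$. Let $F=\D^{-1}\cY$.
Comparing consecutive terms of~\eqref{F_e} gives the Picard-Fuchs equation
\begin{equation}\label{PF_e}
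\prod_{k=1}^n(\na-\al_k)\,F=e^t\prod_{r=0}^{n-1}(n\na+r\hb)\,F;
\end{equation}
its constant term is the relation $\prod_k(x-\al_k)=0$ in~$\cH$.

Let $N$ be the span of $F,\na F,\ldots,\na^{n-1}F$ over the ring
$R=\Q_\al[[e^t]][\hb]$. The coefficient of $\na^nF$ in~\eqref{PF_e} is the unit
$1-n^ne^t$. Thus $\na N\subset N$, and $N$ contains every~$\cY_p$.
Each $\cY_{p-1}$ is a unit multiple of $\na^pF$ plus an $R$-linear combination
of the $\na^kF$ with $k<p$. Therefore $\cY_{-1},\ldots,\cY_{n-2}$ also span~$N$.

No nonzero element of $N$ is $O(\hb^{-1})$.
Indeed, write such an element as $\sum_{p=0}^{n-1}c_p\cY_{p-1}$ with $c_p\in R$,
and let $m\ge0$ be the largest $\hb$-degree of the~$c_p$.
By~\eqref{Yp_e}, the coefficient of $\hb^m$ in this sum is a nontrivial
combination of the basis $1,x,\ldots,x^{n-1}$ of~$\cH$.

Define an operator $L$, linear over $\Q_\al[[e^t]]$, by $L[x^p]=\cY_{p-1}$
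for $0\le p\le n-1$. Its $e^t$-constant term is~$\id$.
For each $\eta\in\cH[[e^t]]$, the previous paragraph shows that $L[\eta]$
is the only element of $N$ of the form $\eta+O(\hb^{-1})$. It follows that
\begin{equation}\label{L_e}
L[x^{p+1}]=\cY_p\quad\text{for all }p\ge-1,\qquad
\na L=LB\quad\text{for some }B\in\End(\cH)[[e^t]].
\end{equation}
For the second identity, note that if $\eta\in\cH$, then $\na L[\eta]$ lies
in $N$ and has no positive powers of~$\hb$;
take $B[\eta]$ to be its coefficient of~$\hb^0$.

Let $\widehat\cS=e^{-(gx+C)/\hb}L$, re-expanded in $u=e^T=e^te^g$.
It has the form~\eqref{S_e} and takes the required values on the
vectors~$x^{p+1}$. It remains to check the three conditions.

\smallskip\noindent
\ref{ode_it} Let primes denote $\frac d{dt}$.
Since $u\frac d{du}=(1+g')^{-1}\frac d{dt}$, we obtain from~\eqref{L_e}
$$\Big(x+\hb u\frac d{du}\Big)\widehat\cS
=e^{-(gx+C)/\hb}\,\frac{(\na-C')L}{1+g'}=\widehat\cS\,\frac{B-C'}{1+g'}.$$

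\smallskip\noindent
\ref{norm_it} By~\eqref{Yexp_e},
$\widehat\cS[x]=e^{-(gx+C)/\hb}\cY=x+O(\hb^{-2})$.

\smallskip\noindent
\ref{res_it} By~\eqref{Y_e},
$$\widehat\cS[x]\big|_i=\frac{e^{-(g\al_i+C)/\hb}}{I_{0,0}}
\sum_{d=0}^\infty e^{dt}f_d,\qquad\text{where}\quad
f_d=\frac{\prod_{r=0}^{nd}(n\al_i+r\hb)}
{n\prod_{r=1}^d\prod_{k=1}^n(\al_i-\al_k+r\hb)}.$$
The prefactor lies in $1+u\,\Q_\al[\hb^{-1}][[u]]$, and $e^t\in u+u^2\Q[[u]]$.
Thus the coefficient of $u^d$ is $f_d$ plus a $\Q_\al[\hb^{-1}]$-linear
combination of $f_0,\ldots,f_{d-1}$.
This combination is regular at $\om=(\al_j-\al_i)/d$.
The only factor in the denominator of $f_d$ that vanishes at $\om$ is
$\al_i-\al_j+d\hb=d(\hb-\om)$. So the residue is $\rho_{ij}(d)$. \qed

\medskip\noindent
{\it Remark:} For $a<n$, replace the numerators in \eqref{F_e} and~\eqref{Y_e}
by $\prod_{r=0}^{ad-1}(ax+r\hb)$ and $\prod_{r=1}^{ad}(ax+r\hb)$,
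and set $I_{p,p}=1$ and $g=0$.
Then \eqref{Yexp_e} holds with $C=a!\,e^t$ if $a=n-1$ and with $C=0$ otherwise.
Give $e^t$ degree $n-a$ and replace $\La_r[[e^t]]$ by the degree-$r$ part
of~$\La[e^t]$. In Subsection~\ref{Yp_subs}, set $e^t$ to zero along with~$\al$;
this turns $\D^p\cY$ into $x^{p+1}$ and makes \eqref{al0_e} unnecessary.
The right-hand side of~\eqref{PF_e} becomes
$e^t\prod_{r=0}^{a-1}(a\na+r\hb)F$, so $\na^nF$ has coefficient~$1$.
The rest of the argument is unchanged and proves~\eqref{main_e1}
with these conventions.

\section{Geometric Computations}
\label{geom_sec}

\subsection{Boundary Divisors}
\label{div_subs}

If $n=1$, then $\M_d$ is empty, $\cS=\id$, and Lemma~\ref{GW_lmm}
and~\eqref{main_e2} are trivial. Let $n\ge2$.
The stack $\M_d$ is smooth, proper, and connected \cite{FP,KP}.
For $d_1,d_2\ge1$ with $d_1+d_2=d$, attaching the second marked point of one
map to the first marked point of another defines a morphism
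$$\iota\colon\M_{d_1}\times_{\Pn}\M_{d_2}\longrightarrow\M_d.$$
It is birational onto a boundary divisor, whose equivariant class is
$\De_{d_1,d_2}=\iota_*1$. Sums over $d_1+d_2=d$ below run over $d_1,d_2\ge1$.

Let $\pi_1,\pi_2$ be the two projections of the fiber product.
Restricting sections to the second curve gives an exact sequence
$$0\longrightarrow\pi_1^*\V_0''\longrightarrow\iota^*\V_0''
\longrightarrow\pi_2^*\V_0''\longrightarrow0.$$
Moreover, $\iota^*\psi_1=\pi_1^*\psi_1$ and $\iota^*\psi_2=\pi_2^*\psi_2$.
The evaluation maps are smooth, since $\Pn$ is homogeneous,
and so $\pi_{1*}\pi_2^*=\ev_2^*\,\ev_{1*}$.
The projection formula now gives
\begin{equation}\label{split_e}
\lr{\psi_1^k\psi_2^l\,\De_{d_1,d_2}}_d
=\lr{\psi_1^k}_{d_1}\circ\lr{\psi_2^l}_{d_2}\qquad\text{for all }k,l\ge0.
\end{equation}

By \cite[Theorem~1]{LP}, the relations
\begin{align}
\ev_1^*x-\ev_2^*x+d\,\psi_1&=\sum_{d_1+d_2=d}d_2\,\De_{d_1,d_2},\label{LP_e1}\\
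\psi_1+\psi_2&=\sum_{d_1+d_2=d}\De_{d_1,d_2}\label{LP_e2}
\end{align}
hold in the ordinary cohomology $H^2(\M_d;\Q)$.
They also hold equivariantly, for the following reason.
Since $\M_d$ is connected, the difference between the two sides of either
relation is pulled back from $H_\T^2(\mathrm{pt})$.
It can thus be computed at one fixed point.
For $i\ne j$, let $f_{ij}^d\in\M_d$ be the map $z\mapsto z^d$ from
$(\bP^1,0,\infty)$ onto the line through $P_i$ and~$P_j$,
taking $y_1=0$ to $P_i$ and $y_2=\infty$ to~$P_j$.
This fixed point is not on the boundary, and there
$$\ev_1^*x=\al_i,\qquad\ev_2^*x=\al_j,\qquad
\psi_1=-\psi_2=(\al_j-\al_i)/d.$$
So both sides of both relations restrict to zero.

\subsection{Proof of Lemma~\ref{GW_lmm}}

By the localization theorem \cite{AB,Ko}, the integral of an equivariant class
$\gamma$ over $\M_d$ is the sum of $\int_W\gamma|_W/\E(\mathcal NW)$ over the
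components $W$ of the fixed locus, where $\mathcal NW$ is the normal bundle.
On each $W$, the class $\psi_1$ is the sum of a weight $\om_W\in\Q_\al$ and
a nilpotent class. Thus $W$ contributes to each matrix entry of $\cS_d$ a
rational function of~$\hb$, whose only possible pole is~$\om_W$.
In particular, $\cS$ has the form~\eqref{S_e}.

\smallskip\noindent
\ref{ode_it} Divide~\eqref{LP_e1} by $\hb-\psi_1$ and apply $\lr{\cdot}_d$.
Using $\frac{\psi_1}{\hb-\psi_1}=\frac{\hb}{\hb-\psi_1}-1$
and~\eqref{split_e}, we find
$$x\cS_d-\cS_dx+d\hb\,\cS_d
=d\lr1_d+\sum_{d_1+d_2=d}\cS_{d_1}\circ d_2\lr1_{d_2}.$$
This is~\eqref{coeff_e} with $A_d=d\lr1_d$.

\smallskip\noindent
\ref{norm_it} By~\eqref{phi_e} and~\eqref{euler_e},
\begin{equation}\label{Sx_e}
\cS_d[x]\big|_i=\frac1a\int_{\M_d}\frac{\E(\V_0)\,\ev_1^*\phi_i}{\hb-\psi_1}.
\end{equation}
The numerator is pulled back by the morphism $\M_d\to\M_{0,1}(\Pn,d)$
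forgetting~$y_2$, whose fibers have positive dimension.
Its integral, and hence the coefficient of $\hb^{-1}$ in~\eqref{Sx_e}, is zero.

\smallskip\noindent
\ref{res_it} Let $\om=(\al_j-\al_i)/d$.
A component $W$ contributes to the residue of~\eqref{Sx_e} at $\om$ only if
$\ev_1(W)=P_i$ and $\om_W=\om$.
A fixed stable map either contracts a given component of its domain, or maps it
by $z\mapsto z^{d'}$ onto a line through two fixed points, with all special
points at $0$ or~$\infty$; see~\cite{Ko}.
If $y_1$ lies on a contracted component, then $\om_W=0$.
Otherwise $y_1$ lies on a degree-$d'$ cover of the line through $P_i$ and
some~$P_k$, and $\om_W=(\al_k-\al_i)/d'$.
Thus $\om_W=\om$ forces $k=j$ and $d'=d$.
The cover then carries the whole degree.
A contracted tree attached to it would be unstable,
as it could carry only the marked point~$y_2$.
So $W$ is the single point~$f=f_{ij}^d$, whose automorphism group has order~$d$.

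For $m\ge1$, the equivariant Chern roots of $H^0(\bP^1;f^*\cO(m))$ are
$m\al_i+r\om$ with $0\le r\le md$. In particular,
$$\E(\V_0)|_f=\prod_{r=0}^{ad}(a\al_i+r\om).$$
The tangent space of $\M_d$ at $f$ is
$H^0(f^*T\Pn)/H^0(T\bP^1(-y_1-y_2))$.
By the Euler sequence, it is the quotient of $H^0(f^*\cO(1))\otimes\C^n$ by a
two-dimensional space of weight zero. Its Chern roots are therefore
$$\al_i-\al_k+r\om,\qquad 0\le r\le d,\quad1\le k\le n,\quad
(r,k)\ne(0,i),(d,j).$$
The roots with $r=0$ cancel against
$\ev_1^*\phi_i|_f=\prod_{k\ne i}(\al_i-\al_k)$.
Comparing with~\eqref{rho_e}, we see that the contribution of $f$
to~\eqref{Sx_e} is $\rho_{ij}(d)/(\hb-\om)$. \qed

\subsection{Proof of~\eqref{main_e2}}

Let $\cS^*(\hb)=\id+\sum_{d\ge1}u^d\lr{(\hb-\psi_2)^{-1}}_d$.
By~\eqref{LP_e2},
$$\hb_1+\hb_2=(\hb_1-\psi_1)+(\hb_2-\psi_2)+\sum_{d_1+d_2=d}\De_{d_1,d_2}.$$
Dividing by $(\hb_1-\psi_1)(\hb_2-\psi_2)$ and using~\eqref{split_e}, we obtain
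$$\id+(\hb_1+\hb_2)\sum_{d=1}^\infty u^d
\Lr{\frac1{(\hb_1-\psi_1)(\hb_2-\psi_2)}}_d=\cS(\hb_1)\,\cS^*(\hb_2).$$
Apply both sides to $ax\phi_j$ and evaluate at $x=\al_i$.
By~\eqref{euler_e} and the equality $\phi_j|_i=\phi_i|_j$, the result is
\begin{equation}\label{xi_e}
(\hb_1+\hb_2)\,\widetilde\cZ(\hb_1,\hb_2,\al_i,\al_j,u)=\cS(\hb_1)[\xi]\big|_i,
\qquad\text{where}\quad\xi=\cS^*(\hb_2)[ax\phi_j].
\end{equation}
For $p\ge0$,
$$\int_{\Pn}x^p\xi=a\al_j^{p+1}+\sum_{d=1}^\infty u^d\int_{\M_d}
\frac{\E(\V_0)\,\ev_1^*x^p\,\ev_2^*\phi_j}{\hb_2-\psi_2}
=a\,\cZ_p(\hb_2,\al_j,u);$$
the second equality follows by interchanging the marked points and
using~\eqref{euler_e} again. Thus, by~\eqref{phi_e},
$$\xi=a\sum_{p+q+r=n-1}(-1)^r\si_r\,\cZ_p(\hb_2,\al_j,u)\,x^q.$$
Since $\cS[x^q]=\cZ_{q-1}$, equation~\eqref{xi_e} becomes
$$(\hb_1+\hb_2)\,\widetilde\cZ(\hb_1,\hb_2,\al_i,\al_j,u)
=a\sum_{p+q+r=n-1}(-1)^r\si_r\,\cZ_p(\hb_2,\al_j,u)\,\cZ_{q-1}(\hb_1,\al_i,u).$$
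By~\eqref{Z2_e}, the left-hand side is unchanged when $(\hb_1,\al_i)$ and
$(\hb_2,\al_j)$ are interchanged. Making this interchange
gives~\eqref{main_e2} and completes the proof of Theorem~\ref{main_thm}. \qed

\end{document}
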